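# Uniform bounds and sharp rates for fast-reaction limits to triangular cross-diffusion systems in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a population that switches at rate $1/\varepsilon$ between two states with different diffusivities and competes with a second species. For a class of switching laws containing the model of Brocchieri and Corrias, we prove in every dimension that the solutions are bounded uniformly in $\varepsilon$ and in time. They converge to the unique weak solution of a triangular cross-diffusion system, and this solution is strong. For smooth nondegenerate laws the total density converges at the optimal rate $O(\varepsilon)$ in $L^\infty\cap L^2H^1$, without smallness assumptions and for ill-prepared data. As a corollary, the triangular Shigesada–Kawasaki–Teramoto system without self-diffusion has global bounded classical solutions in every dimension.

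## 1. Introduction and results

Let $\Omega\subset\mathbb R^N$ be a bounded $C^2$ domain, $\Omega_T=(0,T)\times\Omega$, and $d_a,d_b,d_v>0$. We consider the solution $X^\varepsilon=(u_a^\varepsilon,u_b^\varepsilon,v^\varepsilon)$ of

$$
\begin{aligned}
\partial_tu_a-d_a\Delta u_a&=f_a(u_a,u_b,v)+\varepsilon^{-1}Q(u_a,u_b,v),\\
\partial_tu_b-d_b\Delta u_b&=f_b(u_a,u_b,v)-\varepsilon^{-1}Q(u_a,u_b,v),\\
\partial_tv-d_v\Delta v&=f_v(u_a,u_b,v),
\end{aligned}\tag{1.1}
$$

with homogeneous Neumann conditions and initial datum $X^{\rm in}$. We write $u=u_a+u_b$ and $f=f_a+f_b$.

Let $X^*(u,v)=(u_a^*,u_b^*,v)$ be the zero of $Q$ with $u_a^*+u_b^*=u$. The formal limit of (1.1) is the Neumann problem

$$
\partial_tu-\Delta\mathcal A(u,v)=F(u,v),\qquad \partial_tv-d_v\Delta v=G(u,v),\tag{1.2}
$$

where $\mathcal A=d_au_a^*+d_bu_b^*$, $F=f(X^*)$ and $G=f_v(X^*)$. Its initial data are $u^{\rm in}=u_a^{\rm in}+u_b^{\rm in}$ and $v^{\rm in}$.

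### 1.1. Previous results

Brocchieri and Corrias [6] study the model

$$
\begin{gathered}
Q=\frac{\phi u_b-\psi u_a}{\phi+\psi},\qquad \psi=(A+a'u_a+c'v)^\alpha,\qquad \phi=(B+b'u_b+d'v)^\beta,\\
f_a=\eta_au_a(1-au_a-cv)-\gamma_au_au_b,\qquad f_b=\eta_bu_b(1-bu_b-dv)-\gamma_bu_au_b,\\
f_v=\eta_v'v(1-au_a-cv)+\eta_v''v(1-bu_b-dv).
\end{gathered}\tag{1.3}
$$

All parameters are nonnegative. The numbers $\alpha,\beta,A,a,b,\eta_a,\eta_b$ and $c\eta_v'+d\eta_v''$ are positive, and $B>0$ if $\beta<1$.

Their main theorem [6, Theorem 2.5] gives convergence of a subsequence to a weak solution of (1.2). It assumes

$$0\le\beta-\alpha<2(\alpha+3),\qquad a'\le a,\quad b'\le b,\quad c'\le c,\quad d'\le d,$$

and a further restriction when $N>6$. They prove uniqueness among bounded solutions [6, Theorem 2.6], but do not prove boundedness.

They also obtain the rate $\varepsilon+\varepsilon^{1/2}\|\ell_0\|_{H^1}$ in $L^\infty L^2\cap L^2H^1$ [6, Theorem 2.7], where

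$$\ell_0=u_b^{\rm in}-u_b^*(u^{\rm in},v^{\rm in}).$$

Like the earlier result of Iida, Mimura and Ninomiya [14], this rate is conditional. It assumes that $u^\varepsilon$ is uniformly bounded, that the limit lies in $C_tC^3_x\cap C^1_tC^1_x$, and that $d_b/d_a$ is close to $1$. Related one-dimensional results for small cross-diffusion are in [8].

Switching laws that are linear in $(u_a,u_b)$ lead to the triangular Shigesada–Kawasaki–Teramoto (SKT) system [9, 14]:

$$
\partial_tu-\Delta(\mu(v)u)=u(r_1-a_{11}u-a_{12}v),\qquad \partial_tv-d_v\Delta v=v(r_2-a_{21}u-a_{22}v),\tag{1.4}
$$

with $\mu(v)=d_u+\sigma v$. Global regular solutions are due to Lou, Ni and Wu [18] for $N=2$, and to Bouton, Desvillettes and Dietert [5] for $N\le4$. To our knowledge $N\ge5$ was open; see the account in [3]. The result of [13] holds in all dimensions but requires self-diffusion.

The best convergence result for (1.4) is due to Bouton [4]. For $N\le4$ and $C^{2+\theta}$ data, and without smallness, he obtains the rate $\varepsilon^{1/2}$ in $L^\infty L^2\cap L^2H^1$ and the rate $\varepsilon+\varepsilon^{1/2}\|\ell_0\|_{L^2}$ in $L^2(\Omega_T)$. For $N\le3$ he also proves interior estimates for higher derivatives, which we do not consider.

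### 1.2. Hypotheses

Put $d_-=\min(d_a,d_b)$, $d_+=\max(d_a,d_b)$ and

$$\mathcal D=\bigcap_{1<p<\infty}\{w\in W^{2,p}(\Omega):\partial_nw=0\}.$$

Fix $R>0$ and let $\Sigma=[0,\infty)^2\times[0,R]$. We assume that $X^{\rm in}\in\mathcal D^3$ takes values in $\Sigma$. The index $i$ always ranges over $\{a,b\}$.

**(F)** The functions $f_a,f_b,f_v$ are locally Lipschitz on $\Sigma$. We have $f_i\ge0$ when $u_i=0$, $f_v\ge0$ when $v=0$, and $f_v\le0$ when $v=R$. For some $C>0$,

$$f_i\le C(1+u_i),\qquad |f_v|\le C(1+u),\qquad -C(1+u^2)\le f\le C-u/C.$$

**(Q)** We have $Q=\Theta\cdot\big(k_b(u_b,v)-k_a(u_a,v)\big)$, with $\Theta$ positive and locally Lipschitz on $\Sigma$. The functions $k_i(z,v)$ are locally $C^{1,1}$ on $[0,\infty)\times[0,R]$, vanish at $z=0$, and satisfy:

1. $\partial_zk_a>0$ for $z\ge0$, $\partial_zk_b>0$ for $z>0$, and $|\partial_vk_b|\le C\partial_zk_b$ for $z\le1$.
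2. For $z\ge1$, $k_i$ is $C^2$ and
$$C^{-1}k_i\le z\,\partial_zk_i\le Ck_i,\qquad |\partial_vk_i|+|\partial_v^2k_i|\le Ck_i.$$

The function $w\mapsto k_b(w,v)-k_a(u-w,v)$ has positive derivative on $[0,u]$ and exactly one zero $u_b^*$. Implicit differentiation gives

$$
\partial_uu_b^*=\frac{\partial_zk_a}{\partial_zk_a+\partial_zk_b},\qquad 
\partial_vu_b^*=\frac{\partial_vk_a-\partial_vk_b}{\partial_zk_a+\partial_zk_b}.\tag{1.5}
$$

Hence $\mathcal A$ is locally $C^{1,1}$, $\mathcal A(0,v)=0$, and $d_-\le\partial_u\mathcal A\le d_+$.

A *weak solution* of (1.2) on $[0,T]$ is a pair of weakly continuous maps $u,v:[0,T]\to L^2(\Omega)$, with $u\ge0$ and $0\le v\le R$, such that for all $\zeta\in\mathcal D$ and $t\le T$,

$$
\int_\Omega(u(t)-u^{\rm in})\zeta=\int_{\Omega_t}(\mathcal A\Delta\zeta+F\zeta),\qquad
\int_\Omega(v(t)-v^{\rm in})\zeta=\int_{\Omega_t}(d_vv\Delta\zeta+G\zeta).
$$

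This class contains the solutions constructed in [6].

### 1.3. New results

**Theorem 1.** *Let $N\ge1$ and assume (F) and (Q).*

*(a) For every $\varepsilon>0$, problem (1.1) has a unique global strong solution, and*
$$\sup_{\varepsilon>0}\|X^\varepsilon\|_{L^\infty((0,\infty)\times\Omega)}<\infty.$$

*(b) Problem (1.2) has exactly one weak solution $(u,v)$ on every interval $[0,T]$. It is bounded on $(0,\infty)\times\Omega$, and $u,v\in W^{2,1}_p(\Omega_T)$ for all finite $p$ and $T$.*

*(c) With $X=X^*(u,v)$, the whole family converges, and $\|X^\varepsilon-X\|_{L^2(\Omega_T)}\le C_T\sqrt\varepsilon$.*

For the sharp rate we add a smoothness hypothesis on the data.

**(S)** For some $\theta\in(0,1)$, $\partial\Omega$ and $X^{\rm in}$ are of class $C^{2+\theta}$. The functions $f_i,f_v,\Theta,k_i$ are restrictions of $C^\infty$ functions, and $\partial_zk_b(0,v)>0$.

Put $e=(e_a,e_b,0)=(-1,1,0)$ and $X_0=X^*(u^{\rm in},v^{\rm in})$, so that $X^{\rm in}=X_0+\ell_0e$. The initial layer $\ell(\tau,x)$ is defined by

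$$\partial_\tau\ell=-Q(X_0(x)+\ell e),\qquad \ell(0,x)=\ell_0(x).\tag{1.6}$$

It decays exponentially in $\tau$. Write $\ell^\varepsilon(t,x)=\ell(t/\varepsilon,x)$.

**Theorem 2.** *Let $N\ge1$ and assume (F), (Q) and (S). Then $u,v\in C^{2+\theta,1+\theta/2}(\overline{\Omega_T})$ for all $T$. For $0<\varepsilon\le1$, the remainder $Y=X^\varepsilon-X-\ell^\varepsilon e$ satisfies*

$$\|Y\|_{L^\infty(\Omega_T)}+\|\nabla Y\|_{L^2(\Omega_T)}\le C_T\,\varepsilon.\tag{1.7}$$

*Moreover,*

$$\|u^\varepsilon-u\|_{L^\infty(\Omega_T)}+\|u^\varepsilon-u\|_{L^2(0,T;H^1)}+\|v^\varepsilon-v\|_{L^\infty(0,T;W^{1,\infty})}\le C_T\,\varepsilon.\tag{1.8}$$

*The rate is optimal. If $(d_b-d_a)\Delta\ell_0+f(X^{\rm in})-f(X_0)\not\equiv0$, there is $c>0$ such that $\sup_{t\le T}\|(u^\varepsilon-u)(t)\|_{L^1}\ge c\,\varepsilon$ for all small $\varepsilon$.*

Thus the loss of $\varepsilon^{1/2}$ for ill-prepared data in [4, 6] does not occur for $(u,v)$ in these norms. For $u_a$ and $u_b$ separately, the loss comes entirely from the explicit term $\ell^\varepsilon$. In particular, (1.7) shows that Theorem 1(c) is sharp under (S) when $\ell_0\not\equiv0$.

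**Corollary 3.** *For the model (1.3) with $B+b'>0$, Theorem 1 holds in every dimension, with no further restriction on the parameters. If $B>0$ and $\partial\Omega$ and $X^{\rm in}$ are $C^{2+\theta}$, Theorem 2 holds as well.*

*Proof.* Hypothesis (F) holds for every sufficiently large $R$. Take $k_a=u_a\psi$, $k_b=u_b\phi$ and $\Theta=1/(\phi+\psi)$. With $s=B+b'z+d'v$,

$$\frac{z\partial_zk_b}{k_b}=1+\frac{\beta b'z}{s}\in[1,1+\beta],\qquad \frac{\partial_vk_b}{k_b}=\frac{\beta d'}s,\qquad \frac{\partial_v^2k_b}{k_b}=\frac{\beta(\beta-1)(d')^2}{s^2}.$$

We have $s\ge B+b'>0$ for $z\ge1$, and the same computation applies to $k_a$. This gives (Q)2. If $B>0$, the remaining conditions are immediate. If $B=0$, then $\beta\ge1$ and $z\le s/b'$. Hence $k_b$ is locally $C^{1,1}$, $\Theta$ is locally Lipschitz, and $|\partial_vk_b|\le(d'/b')\partial_zk_b$. ∎

We do not treat the case $B=b'=0$. It is formally allowed in the statements of [6], but the estimates there divide by $a'$ and $b'$. Note also that (S) requires each component of $X^{\rm in}$ to be $C^{2+\theta}$, as in [4], whereas [6] assumes regularity of the limit solution instead.

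**Corollary 4.** *Let $N\ge1$, let $\mu$ be smooth and positive on $[0,\infty)$, and let $a_{11},a_{22}>0$ and $r_1,r_2,a_{12},a_{21}\ge0$. On a bounded $C^{2+\theta}$ domain, for nonnegative $C^{2+\theta}$ data satisfying the Neumann condition, (1.4) has a unique global classical solution. It is bounded on $(0,\infty)\times\Omega$.*

*Proof.* We use the construction of [9, 14]. Take $R>\max(\|v^{\rm in}\|_\infty,r_2/a_{22})$ and $0<d_a<\mu<d_b$ on $[0,R]$. Set

$$k_a=(\mu(v)-d_a)z,\qquad k_b=(d_b-\mu(v))z,\qquad \Theta=1.$$

Let $f_i=u_i(r_1-a_{11}u-a_{12}v)$, let $f_v$ be as in (1.4), and let $X^{\rm in}=(u^{\rm in},0,v^{\rm in})$. Then (F), (Q) and (S) hold, and $\mathcal A=\mu(v)u$. ∎

The approximations studied in [4] also satisfy (F), (Q) and (S). So (1.8) improves the $L^\infty L^2\cap L^2H^1$ rate of [4] from $\varepsilon^{1/2}$ to $\varepsilon$, in a stronger norm and in every dimension.

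### 1.4. Method

The main step is a Kato-class bound on $u+|\nabla v|^2$ that does not depend on $Q$. The bound on $u$ is related to the Hölder estimates for $\int_0^t\mu u$ in Kanel's method, as used in [5, 10]. We obtain it from an explicit supersolution of the dual equation and Widman's hole-filling trick. This needs only an upper bound on the reaction.

We combine this bound with truncated versions of the energies of [6, 9] and with Moser–Alikakos iteration [2]. Theorem 2 uses a classical Tikhonov–Vasil'eva initial-layer expansion and a linear maximum-norm estimate that is uniform in $\varepsilon$.

## 2. Standard tools

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. For $H\in L^2(\Omega)^N$, $\operatorname{div}H$ denotes the functional $\zeta\mapsto-\int H\cdot\nabla\zeta$ on $H^1(\Omega)$. Equations in divergence form therefore include the no-flux condition. On $H^1$ we put $\Delta=\operatorname{div}\nabla$, which agrees with the usual Laplacian on $\mathcal D$. For Lipschitz $c$ we have $c\operatorname{div}H=\operatorname{div}(cH)-\nabla c\cdot H$.

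We use the following linear theory for Neumann problems:

- $W^{2,1}_p$ solvability and estimates for $\partial_t-m\Delta$, with constants depending on the positive bounds and the modulus of continuity of $m$ [7];
- Schauder theory in $C^{2+\theta,1+\theta/2}$ [15, Theorem IV.5.3];
- De Giorgi–Nash Hölder continuity up to the parabolic boundary [17, Chapter VI].

**Local gradient estimate** [16]. For $x\in\overline\Omega$ and $r\le1$, let $\mathcal C_r=(t-r^2,t]\times(B_r(x)\cap\Omega)$ and $\|H\|^*_{r}=\|H\|_{L^\infty(\mathcal C_r)}+r^\theta[H]_{C^{\theta,\theta/2}(\mathcal C_r)}$. Suppose that $\partial_ty=\operatorname{div}(m\nabla y+H)+g$, where $m\in C^{\theta,\theta/2}$ has a positive lower bound. Then

$$\|\nabla y\|^*_{r/2}\le C\big(r^{-1}\operatorname{osc}_{\mathcal C_r}y+\|H\|_r^*+r\|g\|_{L^\infty(\mathcal C_r)}\big).\tag{2.1}$$

**Heat semigroup.** The Neumann heat semigroup $P_s=e^{s\Delta}$ is symmetric and positivity preserving, with $P_s1=1$ and $\|P_s\|_{L^2\to L^\infty}\le Cs^{-N/4}$ for $s\le1$. The parabolic Harnack inequality holds up to the boundary [11, Chapter 3]. For $g\ge0$, $0<s\le1$ and $L\ge2$, it gives

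$$P_\sigma g(y)\le C_LP_{s'}g(x)\quad\text{if }\ \tfrac s2\le\sigma\le s,\quad |x-y|\le\sqrt s,\quad 2s\le s'\le Ls.\tag{2.2}$$

By (2.1) with $r^2=s/2$ and (2.2), for $g$ of any sign,

$$|\nabla P_sg|\le Cs^{-1/2}P_{2s}|g|,\qquad 0<s\le1.\tag{2.3}$$

**Iteration.** For $1<\nu\le2$ and $0<\eta\le1$, the Gagliardo–Nirenberg inequality gives

$$\|\varphi\|_2^2\le\eta\|\nabla\varphi\|_2^2+C\eta^{-N(\nu-1)/2}\|\varphi\|_{2/\nu}^2.\tag{2.4}$$

Suppose that $p_j=p_0\nu^j$ and that nonnegative numbers $a_j$ satisfy

$$a_j\le C^{p_j}+Cp_j^m\,a_{j-1}^\nu.\tag{2.5}$$

Then $\sup_ja_j^{1/p_j}$ is bounded in terms of $a_0,C,m,\nu,p_0$. Indeed, $b_j=\max(C,a_j^{1/p_j})$ satisfies $b_j\le(1+Cp_j^m)^{1/p_j}b_{j-1}$, and the product of these factors converges.

## 3. A Kato-class estimate

**Lemma 5.** *Let $u:[0,T]\to L^2(\Omega)$ be nonnegative and weakly continuous, and let it solve $\partial_tu=\Delta(\mu u)+g$ against test functions in $\mathcal D$. Assume that $\mu$ is measurable, $g\in L^1(\Omega_T)$, and*

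$$d_-\le\mu\le d_+,\qquad g\le K-u/K,\qquad u(0)\le K.$$

*There are $\gamma\in(0,1)$ and $C$, depending only on $\Omega,d_\pm,K$, such that*

$$\|P_su(t)\|_\infty\le Cs^{\gamma-1}\qquad(0<s\le1,\ 0\le t\le T).$$

*Proof.* Write $I_{s_1,s_2}=\int_{s_1}^{s_2}P_s\,ds$. Fix $t$ and $0<S\le1$. Let $\varphi=P_\eta\varphi_0$ with $\eta>0$ and $0\le\varphi_0\in L^2$. At time $t-r$ define the nonnegative test function

$$\Psi(t-r)=I_{d_-r,\;S+d_+r}\,\varphi .$$

Since $\Delta I_{s_1,s_2}=P_{s_2}-P_{s_1}$, its time derivative $\dot\Psi$ satisfies

$$\dot\Psi+\mu\Delta\Psi=(\mu-d_+)P_{S+d_+r}\varphi+(d_--\mu)P_{d_-r}\varphi\le0.$$

Hence the time derivative of $\int u\Psi$ is at most $K\int\Psi-K^{-1}\int u\Psi$. Also $\int\Psi\le(S+d_+r)\int\varphi$. Integrate from $t-\tau$ to $t$, use the symmetry of $P_s$, and let $\varphi$ vary. For $0\le\tau\le t$ we obtain the pointwise inequality

$$I_{0,S}u(t)\le e^{-\tau/K}I_{d_-\tau,\;S+d_+\tau}\,u(t-\tau)+K\int_0^\tau e^{-r/K}(S+d_+r)\,dr.\tag{3.1}$$

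Let $M(S)=\sup_t\|I_{0,S}u(t)\|_\infty$. Taking $\tau=t$ in (3.1) shows that $M(1)\le C$, and that $I_{0,S}u(t)\le CS$ when $t\le S$.

Put $D=1+d_+$ and $L=3D$. Let $S\le1/L$, $t>S$ and $w=u(t-S)$. By (2.2), $P_sw\le C_0P_{s'}w$ for $s\in[d_-S,DS]$ and $s'\in[2DS,3DS]$. Therefore

$$I_{d_-S,DS}\,w\le C_0\,I_{2DS,3DS}\,w .$$

Adding $C_0I_{d_-S,DS}\,w$ to both sides gives

$$I_{d_-S,DS}\,w\le\vartheta\, I_{0,LS}\,w,\qquad \vartheta=\frac{C_0}{1+C_0}<1.$$

Use (3.1) with $\tau=S$. Together with the case $t\le S$, this yields

$$M(S)\le\vartheta M(LS)+CS\qquad(S\le1/L).$$

Choose $\gamma\in(0,1)$ with $\vartheta L^\gamma<1$. The numbers $m_j=L^{j\gamma}M(L^{-j})$ satisfy $m_j\le\vartheta L^\gamma m_{j-1}+C$, so they are bounded. As $M$ is nondecreasing, $M(S)\le CS^\gamma$ for $S\le1$.

Finally, (2.2) gives $sP_su\le CI_{2s,3s}u\le Cs^\gamma$ for $s\le1/3$. The range $1/3\le s\le1$ follows because $P_s$ is a contraction on $L^\infty$. ∎

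By (F) and (Q), the reaction field of (1.1) does not point out of $\Sigma$. Standard semilinear theory therefore gives a unique maximal solution with values in $\Sigma$. It lies in $W^{2,1}_p(\Omega_T)$ for all $p<\infty$ and $T<T_{\max}$, and it is global if it stays bounded.

Until the end of Section 4 we omit the superscript $\varepsilon$. **Constants are independent of $\varepsilon$, of $t<T_{\max}$, and of the exponent $p$ used below.**

**Lemma 6.** *The function $W=1+u+|\nabla v|^2$ satisfies $\|P_sW(t)\|_\infty\le C_1s^{\gamma-1}$ for $0<s\le1$. In particular $\int W\le C$. Moreover, for $\varphi\in H^1\cap L^\infty$ and $0<S\le1$,*

$$\int W\varphi^2\le CS^\gamma\big(\|\nabla\varphi\|_2^2+S^{-1}\|\varphi\|_2^2\big).\tag{3.2}$$

*Proof.* The sum $u$ satisfies Lemma 5 with $\mu u=d_au_a+d_bu_b$ and $g=f$.

To estimate $\nabla v$, use Duhamel's formula from time $t-\tau$, where $\tau=\min(t,1/d_v)$. The gradient of the free term is bounded. If $t\ge1/d_v$, this follows from (2.3) and $v\le R$. Otherwise it follows from $v^{\rm in}\in\mathcal D$. With $g_r=1+u(t-r/d_v)$, (F) and (2.3) give

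$$|\nabla v(t)|\le C+C\int_0^{d_v\tau}r^{-1/2}P_{2r}g_r\,dr.$$

We split the integrand, in the spirit of Hedberg [12]. By Cauchy–Schwarz, the square of the integral is at most

$$\Big(\int_0^{d_v\tau}r^{-\gamma/2}P_{2r}g_r\,dr\Big)\Big(\int_0^{d_v\tau}r^{\gamma/2-1}P_{2r}g_r\,dr\Big).$$

The first factor is bounded, by Lemma 5. Applying $P_s$, we obtain

$$P_s|\nabla v(t)|^2\le C+C\int_0^{d_v\tau}r^{\gamma/2-1}P_{s+2r}g_r\,dr\le Cs^{\gamma-1}.$$

This proves the first claim, and $\int W=\int P_1W\le C$.

Inequality (3.2) is the usual form bound for Kato-class potentials [1]; we include a proof. Let $h=I_{0,S}W$ and $H=C_1S^\gamma/\gamma$. Then $0\le h\le H$ and $W=-\Delta h+P_SW$. Testing with $\varphi^2/(H+h)$ gives

$$
\int\frac{W\varphi^2}{H+h}=\int\Big(\frac{2\varphi\nabla h\cdot\nabla\varphi}{H+h}-\frac{\varphi^2|\nabla h|^2}{(H+h)^2}\Big)+\int\frac{\varphi^2P_SW}{H+h}\le\|\nabla\varphi\|_2^2+S^{-1}\|\varphi\|_2^2 .
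$$

Since $H+h\le2H$, (3.2) follows. ∎

## 4. Proof of Theorem 1(a)

Multiply $k_a$ and $k_b$ by the same small constant, and divide $\Theta$ by it, so that $k_i\le1/2$ for $z\le\max(1,\|u^{\rm in}\|_\infty)$. By (Q)2, there is $c>0$ with $k_i\ge cz^c$ for $z\ge1$. Thus a bound on $k_i$ gives a bound on $z$.

### Step 1. Pointwise inequalities

For $k=k_a$ or $k=k_b$, and $p\ge4$, define the following functions of $(z,v)$:

$$y=(k-1)_+,\qquad h=h^{(p)}=\int_0^zy(\xi,v)^p\,d\xi,\qquad \Pi=zk^2y^{p-2},\qquad \varphi=\sqrt z\,(y^{p/2}-1)_+ .$$

They all vanish for $z\le1$, and $h$ is $C^2$. We have $h_z=y^p$, $h_{zz}=py^{p-1}k_z$ and $h_{zv}=py^{p-1}k_v$. From (Q)2 and the monotonicity of $k$ in $z$,

$$
\begin{gathered}
h_{zz}\ge cp\,\frac{ky^{p-1}}z,\qquad h_{zv}^2\le Cp\,\Pi\,h_{zz},\\
h+(1+z)h_z\le C\Pi,\qquad |h_v|+|h_{vv}|\le Cp^2\Pi .
\end{gathered}\tag{4.1}
$$

Where $\varphi>0$ we have $y>1$ and $k\le2y$. There $|\varphi_z|\le Cp\,y^{p/2}z^{-1/2}$ and $|\varphi_v|\le Cp\,y^{p/2}z^{1/2}$. Hence

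$$\varphi_z^2\le Cp\,h_{zz},\qquad \varphi_v^2\le Cp^2\Pi.\tag{4.2}$$

We also have

$$\Pi\le C(1+\varphi^2),\qquad zy^p\le Cp\,(1+h^{(p)}).\tag{4.3}$$

For the first inequality, if $y^{p/2}\le2$ then $k$, $z$ and $y^{p-2}$ are bounded. Otherwise $\Pi\le4zy^p\le16\varphi^2$.

For the second, integrate $\partial_z(zy^p)\le y^p+Cp\,ky^{p-1}$ in $z$. The right side is at most $Cp\,y^p$ where $y\ge1$. It is at most $Cp$ on the bounded $z$-interval where $y<1$.

### Step 2. The energy inequality

A subscript $i$ now means that the function is built from $k_i$ and evaluated at $(u_i,v)$. Let $E_p=\int(h_a+h_b)$. Then $E_p(0)=0$, and

$$
\begin{aligned}
E_p'={}&-\sum_i\int\Big(d_ih_{i,zz}|\nabla u_i|^2+(d_i+d_v)h_{i,zv}\nabla u_i\cdot\nabla v+d_vh_{i,vv}|\nabla v|^2\Big)\\
&+\sum_i\int(h_{i,z}f_i+h_{i,v}f_v)+\frac1\varepsilon\int(y_a^p-y_b^p)\,\Theta\,(k_b-k_a).
\end{aligned}
$$

The last term is nonpositive. By (F), (4.1) and Young's inequality,

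$$E_p'+E_p\le-\sum_i\frac{d_i}2\int h_{i,zz}|\nabla u_i|^2+Cp^2\sum_i\int W\Pi_i .$$

Using (4.2), (4.3) and $\int W\le C$, we deduce

$$E_p'+E_p\le-\frac cp\sum_i\|\nabla\varphi_i\|_2^2+Cp^2+Cp^2\sum_i\int W\varphi_i^2.$$

Apply (3.2) with $S^\gamma$ a small multiple of $p^{-3}$. This uses half of the dissipation and leaves a term $Cp^{3/\gamma}\sum_i\|\varphi_i\|_2^2$. Then apply (2.4) with $\nu=2$ and $\eta$ a small multiple of $p^{-1-3/\gamma}$. For some $m=m(N,\gamma)$ we get

$$E_p'+E_p\le Cp^m\Big(1+\sum_i\|\varphi_i\|_1^2\Big).\tag{4.4}$$

### Step 3. Iteration

First take $p=4$. Since $\int u\le C$, we have $|\{u_i>\Lambda\}|\le C/\Lambda$ for every $\Lambda\geq1$. By Cauchy–Schwarz and (4.3),

$$\|\varphi_i\|_1^2\le C_\Lambda+C\Lambda^{-1}\|\varphi_i\|_2^2\le C_\Lambda+C\Lambda^{-1}(1+E_4).$$

For large $\Lambda$, (4.4) becomes $E_4'+\frac12E_4\le C$. Hence $\sup_tE_4\le C$.

For $p\ge8$, (4.3) gives $\varphi\le zy^{p/2}\le Cp(1+h^{(p/2)})$. So (4.4) implies

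$$\sup_t(1+E_p)\le Cp^{m+2}\sup_t(1+E_{p/2})^2.$$

This is (2.5) with $p_j=4\cdot2^j$, so $1+E_{p_j}\le C^{p_j}$. Since $\int y_i^p\le Cp(1+E_p)$ by (4.3), letting $j\to\infty$ gives $y_i\le C$. Thus $u_i\le C$ and $T_{\max}=\infty$. ∎

## 5. Proof of Theorem 1(b) and (c)

From now on constants may depend on $T$, but never on $\varepsilon$.

### Step 1. Distance to equilibrium

By part (a), $v^\varepsilon$ is bounded in every $W^{2,1}_p(\Omega_T)$, so $\nabla v^\varepsilon$ is bounded. Let $K_i(z,v)=\int_0^zk_i(\xi,v)\,d\xi$. Omitting superscripts,

$$
\begin{aligned}
\frac d{dt}\sum_i\int K_i+\sum_id_i\int\big(\partial_zk_i|\nabla u_i|^2+\partial_vk_i\nabla u_i\cdot\nabla v\big)&+\frac1\varepsilon\int\Theta(k_b-k_a)^2\\
&=\sum_i\int(k_if_i+\partial_vK_i\,\partial_tv).
\end{aligned}
$$

On the bounded range of the solutions we have $\Theta\ge c$, $\partial_zk_a\ge c$ and $|\partial_vk_i|\le C\partial_zk_i$. Young's inequality therefore bounds $\nabla u_a^\varepsilon$ and $\varepsilon^{-1/2}(k_b-k_a)$ in $L^2(\Omega_T)$. Testing

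$$\partial_tu^\varepsilon-d_b\Delta u^\varepsilon=(d_a-d_b)\Delta u_a^\varepsilon+f$$

with $u^\varepsilon$ then bounds $\nabla u^\varepsilon$. Also $\partial_zk_a\ge c$ implies $|u_b-u_b^*(u,v)|\le C|k_b-k_a|$. Thus

$$\|\nabla X^\varepsilon\|_{L^2(\Omega_T)}\le C,\qquad \|u_b^\varepsilon-u_b^*(u^\varepsilon,v^\varepsilon)\|_{L^2(\Omega_T)}\le C\sqrt\varepsilon.\tag{5.1}$$

So $(u^\varepsilon,v^\varepsilon)$ solves (1.2) with errors of size $O(\sqrt\varepsilon)$ in $L^2(\Omega_T)$ added to $\mathcal A$, $F$ and $G$.

### Step 2. Stability

Let $(u_1,v_1)$ and $(u_2,v_2)$ be weak solutions of (1.2) with the same data and with such added errors. Let $\varrho(t)$ be the sum of the $L^2(\Omega)$ norms of the errors. Assume that $u_1$ is bounded.

Put $U=u_1-u_2$, $V=v_1-v_2$ and $\mathcal A_j=\mathcal A(u_j,v_j)$, and define $F_j,G_j$ likewise. By inserting $\mathcal A(u_1,v_2)$ we find

$$(\mathcal A_1-\mathcal A_2)U\ge d_-U^2-C|U||V|,\qquad |\mathcal A_1-\mathcal A_2|\le C(|U|+|V|).$$

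Moreover,

$$|G_1-G_2|\le C(|U|+|V|),\qquad |F_1-F_2|\le C(|U|+|V|)+C_*U^2.$$

Where $u_2\le2\sup u_1+1$, this is local Lipschitz continuity. Elsewhere it follows from (F), because $1+u_2\le C|U|$. If $u_2$ is also bounded, we may take $C_*=0$, with $C$ depending on both bounds.

Let $J=(1-\Delta)^{-1}$ and $\mathcal E=\int(U\,JU+V^2)$. The function $V$ solves a heat equation with $L^2$ source and zero datum, so it lies in $W^{2,1}_2$. As $J$ is compact, $\mathcal E$ is continuous.

Test the equation for $V$ with $V$, and the equation for $U$ with $JP_\eta U$. The latter is legitimate because $JP_\eta$ is symmetric and smoothing. Use $\Delta J=J-1$ and $\|JU\|_2^2\le\mathcal E$, and let $\eta\to0$. This gives

$$\mathcal E(t)+d_-\int_0^t\|U\|_2^2\le C\int_0^t(\mathcal E+\varrho^2)+2C_*\int_0^t\|JU\|_\infty\|U\|_2^2.\tag{5.2}$$

### Step 3. Existence and convergence

Apply (5.2) with $C_*=0$ to two values $\varepsilon$ and $\varepsilon'$. Gronwall's lemma gives

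$$\sup_{t\le T}\mathcal E+\|U\|^2_{L^2(\Omega_T)}\le C(\varepsilon+\varepsilon').$$

So $(u^\varepsilon,v^\varepsilon)$ converges in $L^2(\Omega_T)\cap C([0,T];(H^1)')$. The limit $(u,v)$ is a weak solution, is bounded independently of $T$, and has $\nabla u\in L^2(\Omega_T)$. Letting $\varepsilon'\to0$ and using (5.1) proves (c).

### Step 4. Uniqueness

Let $(u_1,v_1)$ be the solution just constructed, and let $(u_2,v_2)$ be any weak solution. Lemma 5 applies to both $u_1$ and $u_2$. From

$$JU=\int_0^Se^{-s}P_sU\,ds+e^{-S}P_SJU$$

we get

$$\|JU\|_\infty\le CS^\gamma+CS^{-N/4}\mathcal E^{1/2}\qquad(0<S\le1).$$

Hence there is $\eta_0>0$ such that $\mathcal E\le\eta_0$ implies $2C_*\|JU\|_\infty\le d_-$. On any interval $[0,t]$ where $\mathcal E\le\eta_0$, inequality (5.2) with $\varrho=0$ and Gronwall's lemma give $\mathcal E=0$. By continuity, $\mathcal E\equiv0$.

### Step 5. Regularity

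We already have $v\in W^{2,1}_p$. The function $u$ is a bounded energy solution of

$$\partial_tu=\operatorname{div}(\partial_u\mathcal A\,\nabla u+\partial_v\mathcal A\,\nabla v)+F,$$

with $\nabla v$ bounded. By De Giorgi–Nash, $u$ is Hölder continuous on $\overline{\Omega_T}$.

Let $Z=\mathcal A(u,v)$, so that $Z(0)\in\mathcal D$. For $t<0$, extend $u$ and $v$ by their initial values, and extend the source $F$ by $-\Delta Z(0)$. Then $\partial_tu=\Delta Z+F$ still holds. Let $Z_h,F_h$ be the averages over $(t-h,t)$, and let $D_h$ be the backward difference quotient in time. Then $\Delta Z_h=D_hu-F_h$ with the Neumann condition, and

$$\partial_tZ_h=D_hZ=m_hD_hu+n_hD_hv.\tag{5.3}$$

Here $m_h$ and $n_h$ are the averages of $\partial_u\mathcal A$ and $\partial_v\mathcal A$ on the segment joining the two values of $(u,v)$. Therefore $Z_h\in W^{2,1}_p$ and

$$\partial_tZ_h-m_h\Delta Z_h=m_hF_h+n_hD_hv,\qquad Z_h(0)=Z(0).$$

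The coefficients $m_h\in[d_-,d_+]$ are equicontinuous, and the right side is bounded in $L^p$ uniformly in $h$. So $Z_h$ is bounded in $W^{2,1}_p$, and $Z\in W^{2,1}_p$.

Finally, $u$ is a locally $C^{1,1}$ function of $(Z,v)$, and $\nabla Z,\nabla v$ are bounded. Hence $u\in W^{2,1}_p$ and $\partial_nu=0$. ∎

## 6. A linear estimate uniform in $\varepsilon$

Write $L_i=\partial_t-d_i\Delta$, and recall that $e_a=-1$ and $e_b=1$.

**Lemma 7.** *Let $\lambda_a,\lambda_b$ be positive Lipschitz functions on $\overline{\Omega_T}$, and let $1\le\omega\in L^q(0,T)$ for some $q>2$. Let $w_i\in C(\overline{\Omega_T})\cap L^2(0,T;H^1)$, with $\partial_tw_i\in L^2(0,T;(H^1)')$, solve*

$$L_iw_i=-e_i\Big(\frac{\lambda_bw_b-\lambda_aw_a}\varepsilon+\frac r{\sqrt\varepsilon}\Big)+g_i+\operatorname{div}H_i .$$

*Then for $t\le T$, with $C$ independent of $\varepsilon$ and $t$,*

$$\|w\|_{L^\infty(\Omega_t)}+\|\nabla w\|_{L^2(\Omega_t)}\le C\Big(\|w(0)\|_\infty+\int_0^t\|g\|_\infty+\Big\|\frac{|H|+|r|}\omega\Big\|_{L^\infty(\Omega_t)}\Big).$$

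*Proof.* By linearity, assume that the bracket on the right is at most $1$. For $p\ge2$ put

$$y_i=\lambda_iw_i,\qquad j(y)=|y|^{p-2}y,\qquad \varphi_i=|y_i|^{p/2},\qquad E_p=1+\sum_i\int\lambda_i^{-1}|y_i|^p.$$

Then

$$E_p'=p\sum_i\langle\partial_tw_i,j(y_i)\rangle+(p-1)\sum_i\int\lambda_i^{-2}\partial_t\lambda_i\,|y_i|^p.$$

Write $j(y_b)-j(y_a)=\kappa(y_b-y_a)$, where $0\le\kappa\le(p-1)\max_i|y_i|^{p-2}$. With $\xi=(y_b-y_a)/\sqrt\varepsilon$, the terms containing $\varepsilon$ contribute

$$-p\int\kappa(\xi^2+\xi r)\le\frac p4\int\kappa r^2\le p^2\omega^2\sum_i\int|y_i|^{p-2}.$$

The diffusion and the term $H_i$ contribute

$$-p(p-1)\int|y_i|^{p-2}\nabla y_i\cdot\big(d_i\lambda_i^{-1}\nabla y_i+d_iy_i\nabla(\lambda_i^{-1})+H_i\big).$$

By Young's inequality, with constants independent of $p$,

$$E_p'\le-c\sum_i\|\nabla\varphi_i\|_2^2+Cp^2\omega^2\Big(1+\sum_i\|\varphi_i\|_2^2\Big)+C_0p\|g\|_\infty E_p.\tag{6.1}$$

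For $p=2$, Gronwall's lemma bounds $E_2$ and $\|\nabla w\|_{L^2(\Omega_t)}$.

Choose $\nu\in(1,2]$ with $2+N(\nu-1)\le q$. Apply (2.4) with $\eta$ a small multiple of $(p\omega)^{-2}$. For $p\ge2\nu$, (6.1) becomes

$$E_p'\le C_0p\|g\|_\infty E_p+Cp^q\omega^qE_{p/\nu}^{\,\nu}.$$

Let $\Gamma(s)=C_0\int_0^s\|g\|_\infty\le C_0$, $p_j=2\nu^j$, and $a_j=\sup_{s\le t}e^{-p_j\Gamma(s)}E_{p_j}(s)$. Since $E_p(0)\le C^p$ and $\omega^q$ is integrable, the numbers $a_j$ satisfy (2.5). Letting $j\to\infty$ bounds $y_i$ in $L^\infty(\Omega_t)$. ∎

## 7. Proof of Theorem 2

### Step 1. Regularity of the limit

By Theorem 1, $u,v\in C^{\theta,\theta/2}(\overline{\Omega_T})$. Schauder theory applies first to $v$, and then to

$$\partial_tZ-\partial_u\mathcal A\,\Delta Z=\partial_u\mathcal A\,F+\partial_v\mathcal A\,\partial_tv.$$

It gives $v,Z\in C^{2+\theta,1+\theta/2}(\overline{\Omega_T})$ for every $T$, and hence the same for $u$ and $X$.

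Put $\omega(t)=1+t^{(\theta-1)/2}$, which lies in $L^q(0,T)$ for some $q>2$. We claim that

$$|\nabla\partial_tu|+|\nabla\partial_tv|\le C\omega(t).\tag{7.1}$$

Let $D_h$ now be the forward difference quotient, with $0<h<1$. Uniformly in $h$, the functions $D_hu,D_hv$ are bounded in $C^{\theta,\theta/2}$, and $D_hF,D_hG$ are bounded. Take $r=\min(1,\sqrt t\,)/2$. Applying (2.1) to $\partial_tD_hv=d_v\Delta D_hv+D_hG$ gives

$$\|\nabla D_hv\|^*_{r/2}\le Cr^{\theta-1}.$$

With $m_h,n_h$ defined as in (5.3),

$$\partial_tD_hu=\operatorname{div}(m_h\nabla D_hu+H)+D_hF,\qquad H=D_hu\,\nabla m_h+\nabla(n_hD_hv).$$

Here $\|H\|^*_{r/2}\le Cr^{\theta-1}$. A second application of (2.1) gives $|\nabla D_hu(t,x)|\le Cr^{\theta-1}$. Letting $h\to0$ proves (7.1).

### Step 2. The outer corrector

Let $\lambda_i=\Theta\,\partial_zk_i$, evaluated at $X$. Put $\lambda=\lambda_a+\lambda_b$ and $\sigma=\partial_vu_b^*(u,v)$. These functions are Lipschitz on $\overline{\Omega_T}$, and $\lambda_i\ge c>0$ by (S). By (1.5),

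$$DQ(X)=(-\lambda_a,\ \lambda_b,\ -\lambda\sigma).\tag{7.2}$$

Write $X=(X_a,X_b,v)$ and define $\rho=\lambda^{-1}(f_b(X)-L_bX_b)$. The first equation of (1.2) says that $L_aX_a+L_bX_b=f(X)$. Hence

$$L_iX_i=f_i(X)-e_i\lambda\rho.\tag{7.3}$$

Using (1.2) to eliminate $\Delta u$ and $\Delta v$, we can write

$$\rho=c_1(u,v)\,\partial_tu+c_2(u,v)\,\partial_tv+c_3(u,v,\nabla u,\nabla v)$$

with smooth $c_j$. So $\rho$ is continuous on $\overline{\Omega_T}$, and $|\nabla\rho|\le C\omega$ by (7.1).

Differentiating (1.2) in time and using (7.1) shows that $\partial_t^2u$ and $\partial_t^2v$ have the form $\operatorname{div}O(\omega)+O(1)$. Here and below, $O(\cdot)$ denotes a pointwise bound. Consequently,

$$L_i\rho=\operatorname{div}O(\omega)+O(\omega).\tag{7.4}$$

This is an identity in $L^2(0,T;(H^1)')$, with the conventions of Section 2. No boundary condition on $\rho$ is needed.

### Step 3. The initial layer

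Let $\Phi(x,\ell)=Q(X_0(x)+\ell e)$. Then $\Phi(x,0)=0$. By (Q), $\ell\,\Phi(x,\ell)\ge c\ell^2$ for $\ell$ between $0$ and $\ell_0(x)$. So the solution of (1.6) satisfies $|\ell|\le|\ell_0|e^{-c\tau}$, and along it $\Phi_\ell\ge c-Ce^{-c\tau}$.

Differentiating (1.6) in $x$ gives

$$(\partial_\tau+\Phi_\ell)\nabla\ell=O(|\ell|),\qquad (\partial_\tau+\Phi_\ell)\nabla^2\ell=O(|\ell|+|\nabla\ell|+|\nabla\ell|^2).$$

Hence $\|\ell(\tau)\|_{C^2(\overline\Omega)}\le Ce^{-2c_0\tau}$ for some $c_0>0$. Since $\ell(\tau,x)$ is a smooth function of $\tau$ and $X^{\rm in}(x)$, it satisfies the Neumann condition. The same is true of

$$\chi(\tau)=\int_0^\tau\big[f_v(X_0+\ell(s)e)-f_v(X_0)\big]\,ds,$$

and $\chi(\tau)$ is bounded in $C^2(\overline\Omega)$ uniformly in $\tau$.

Put $\delta(t)=e^{-c_0t/\varepsilon}$, and extend the nonlinearities smoothly to $\mathbb R^3$. Since $|X-X_0|\le Ct$, every smooth function $g$ satisfies

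$$g(X+\ell^\varepsilon e)-g(X)-\big[g(X_0+\ell^\varepsilon e)-g(X_0)\big]=O(t|\ell^\varepsilon|)=O(\varepsilon\delta).\tag{7.5}$$

### Step 4. Equations for the remainder

Write $Y=(Y_a,Y_b,Y_v)$. It satisfies the Neumann condition, and $Y(0)=0$. Define

$$\mathcal N(t)=\varepsilon+\max_{[0,t]\times\overline\Omega}|Y|,\qquad \mathcal M(t)=\varepsilon+\int_0^t(t-s)^{-1/2}\mathcal N(s)\,ds.$$

Both functions are continuous and nondecreasing, and $\mathcal M\le C\mathcal N$. By Theorem 1(a), all Taylor expansions below take place in a fixed bounded set.

By (7.5) with $g=f_v$, the function $V=Y_v-\varepsilon\chi(t/\varepsilon)$ satisfies

$$\partial_tV-d_v\Delta V=O(\mathcal N),\qquad V(0)=0.$$

Duhamel's formula and (2.3) give

$$|Y_v|+|\nabla Y_v|\le C\mathcal M.\tag{7.6}$$

Next, (1.1), (1.6) and (7.3) give

$$L_iY_i=f_i(X^\varepsilon)-f_i(X)+d_ie_i\Delta\ell^\varepsilon-\frac{e_i}\varepsilon\big[Q(X^\varepsilon)-Q(X_0+\ell^\varepsilon e)-\varepsilon\lambda\rho\big].$$

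Since $Q(X)=Q(X_0)=0$, Taylor's formula and (7.5) yield

$$Q(X^\varepsilon)-Q(X_0+\ell^\varepsilon e)=DQ(X)Y+O(\delta\mathcal N)+O(\mathcal N^2).$$

Set

$$\xi=\sigma Y_v+\varepsilon\rho,\qquad w_i=Y_i-e_i\xi.$$

By (7.2),

$$DQ(X)Y-\varepsilon\lambda\rho=\lambda_bw_b-\lambda_aw_a.$$

We have $\partial_tY_v=d_v\Delta Y_v+O(\mathcal N+\delta)$, and $\sigma$ is Lipschitz. So (7.4) and (7.6) give

$$L_i\xi=\operatorname{div}O(\omega\mathcal M)+O(\mathcal N+\delta+\varepsilon\omega).$$

Combining these identities, and using $\delta\le\delta\mathcal N/\varepsilon$, we see that $w$ solves the system of Lemma 7 with

$$r=O(\varepsilon^{-1/2}\mathcal N^2),\qquad H=O(\omega\mathcal M),\qquad g=O\big((1+\delta/\varepsilon)\mathcal N+\varepsilon\omega\big),\qquad w(0)=O(\varepsilon).$$

The function $r$ is the same in both equations, because it comes from the quadratic Taylor remainder of $Q$. Lemma 7 gives

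$$\|w\|_{L^\infty(\Omega_t)}+\|\nabla w\|_{L^2(\Omega_t)}\le C\Big(\mathcal M(t)+\int_0^t\Big(1+\frac\delta\varepsilon\Big)\mathcal N\,ds+\frac{\mathcal N(t)^2}{\sqrt\varepsilon}\Big).\tag{7.7}$$

### Step 5. Closing the estimate

Since $|Y|\le C(|w|+\mathcal M)$, there is $C_2\ge1$ with

$$\mathcal N(t)\le C_2\Big(\varepsilon+\int_0^t\Big[(t-s)^{-1/2}+\frac{\delta(s)}\varepsilon\Big]\mathcal N(s)\,ds+\frac{\mathcal N(t)^2}{\sqrt\varepsilon}\Big).$$

For every $\eta>0$,

$$\int_0^t(t-s)^{-1/2}\mathcal N(s)\,ds\le2\sqrt\eta\,\mathcal N(t)+\eta^{-1/2}\int_0^t\mathcal N.$$

Fix $\eta$ with $2C_2\sqrt\eta\le1/4$. As long as $C_2\mathcal N(t)\le\sqrt\varepsilon/4$, we obtain

$$\mathcal N(t)\le2C_2\varepsilon+2C_2\int_0^t\big(\eta^{-1/2}+\delta/\varepsilon\big)\mathcal N\,ds.$$

Because $\int_0^\infty\delta/\varepsilon=1/c_0$, Gronwall's lemma gives $\mathcal N(t)\le C_3\varepsilon$, with $C_3\ge1$ independent of $\varepsilon$. If $C_2C_3\sqrt\varepsilon<1/4$, continuity shows that this bound holds on all of $[0,T]$.

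Now $\mathcal M\le C\varepsilon$ and $|\nabla\xi|\le C\varepsilon\omega$, so (7.6) and (7.7) give (1.7). Estimate (1.8) follows from (1.7) and (7.6), since $u^\varepsilon-u=Y_a+Y_b$ and $v^\varepsilon-v=Y_v$. For $\varepsilon$ bounded away from zero, both estimates follow from Theorem 1(a) and the bounds in Step 1 of Section 5.

### Step 6. Optimality

Let

$$D(\tau)=(d_b-d_a)\Delta\ell(\tau)+f(X_0+\ell(\tau)e)-f(X_0).$$

By assumption $D(0)\not\equiv0$. Choose $\zeta\in C_c^\infty(\Omega)$ and $\tau_0>0$ such that $\int_0^{\tau_0}\!\int D\zeta>0$. By (1.7) and (7.5),

$$
\begin{aligned}
\frac d{dt}\int(u^\varepsilon-u)\zeta&=\int\Big(\sum_id_i(u_i^\varepsilon-X_i)\Delta\zeta+\big(f(X^\varepsilon)-f(X)\big)\zeta\Big)\\
&=\int D(t/\varepsilon)\,\zeta+O(\varepsilon).
\end{aligned}
$$

Integrating up to $t=\varepsilon\tau_0$ gives

$$\int(u^\varepsilon-u)(\varepsilon\tau_0)\,\zeta=\varepsilon\int_0^{\tau_0}\!\!\int D\zeta+O(\varepsilon^2).$$

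This proves the lower bound. ∎
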